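# A stationary proof of the microlocal convergence of plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov and Guillarmou proved that distorted plane waves converge microlocally, on average over directions and over a unit frequency interval, whenever the trapped set has Liouville measure zero. We give a short proof of this theorem under their general assumptions. It rests on a commutator identity and an energy estimate in one variable, and uses no propagator, Egorov theorem or Fourier integral operator. The same argument recovers their bound on the rate of this convergence.

On a compact manifold with ergodic geodesic flow, most eigenfunctions of the Laplacian equidistribute in phase space [Sh, Ze, CdV]. This already happens on average over each frequency interval $[z,z+1]$, by [HMR]. Dyatlov and Guillarmou [DG] found a counterpart for the continuous spectrum of noncompact manifolds, with escape to infinity in place of ergodicity. The purpose of this paper is to prove their theorem by more elementary means.

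**Geometric setting.** Let $(M,g)$ be a complete Riemannian manifold of dimension $n+1$, the interior of a compact manifold with boundary $\overline M$. We work under the general assumptions of [DG, §4], recalled in Section 4. By [DG, §§6–7], they hold if $M$ is Euclidean outside a compact set, or asymptotically hyperbolic with curvature $-1$ near infinity.

Write $g^t$ for the geodesic flow and $\mu_L$ for the Liouville measure on $S^*M$. Let $\Gamma_-$ be the set of points with bounded forward orbit. The *trapped set* $K$ consists of the points whose whole orbit is bounded.

**Plane waves.** The distorted plane waves, or Eisenstein functions, $E=E_h(\lambda,\xi)$ are indexed by a direction $\xi\in\partial\overline M$ and solve
$$
h^2\Delta E=(\lambda^2+c_0h^2)E, \tag{1.1}
$$
where $\Delta\ge0$ and $c_0$ is a constant. For a function $F(\lambda,\xi)$ put
$$
\mathbb E F=h^{-1}\int_1^{1+h}\int_{\partial\overline M}F\,d\xi\,d\lambda ,
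$$
where $d\xi$ is the smooth measure in (A2) below.

**Semiclassical limits.** The main result is [DG, Theorem 1].

**Theorem 1.** *Suppose that the assumptions of Section 4 hold and that $\mu_L(K)=0$. There are Radon measures $\mu_\xi$ on $S^*M$, defined for almost every $\xi$, such that every compactly supported semiclassical pseudodifferential operator $A$ of order zero satisfies*
$$
\mathbb E\,\Big|\langle AE,E\rangle-\int_{S^*M}\sigma(A)\,d\mu_\xi\Big|\longrightarrow0\qquad\text{as }h\to0. \tag{1.2}
$$
*The support of $\mu_\xi$ lies in the closure of the set of points whose forward geodesic converges to $\xi$, and $\int\mu_\xi\,d\xi=\mu_L$.*

**Rate of convergence.** Let $K_0\subset M$ be a compact geodesically convex set whose interior is nonempty and contains the projection of $K$. Let $\mathcal T(t)$ be the set of $w\in S^*M$ such that $w$ and $g^tw$ both lie over $K_0$. Define
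$$
r(h,\Lambda)=\sup_{0\le\theta\le1}h^{1-\theta}\mu_L\big(\mathcal T(\theta\Lambda^{-1}|\log h|)\big),\qquad
\Lambda_{\max}=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{\mathcal T(t)}\|dg^t\|.
$$

**Theorem 2.** *For every positive $\Lambda_0>\Lambda_{\max}$, the left-hand side of (1.2) is $O(r(h,2\Lambda_0))$.*

This is the first estimate of [DG, Theorem 2]. The second estimate there replaces $2\Lambda_0$ by $\Lambda_0$ after integration against a smooth function of $\xi$. We do not reprove that estimate or the trace asymptotics derived from it.

**Earlier work.** The proof in [DG], surveyed in [Gu], moves $A$ towards infinity with the Schrödinger group. What stays behind is controlled by a Hilbert–Schmidt estimate, obtained from a Fourier integral parametrix and normal forms of Lagrangian distributions. The rate also requires an iterated Egorov theorem up to the Ehrenfest time. Convergence without averaging is known under further hypotheses [GN, In1, In2], and at complex energies on surfaces with cusps [Dy].

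We keep from [DG] the plan of evaluating $A$ near infinity and bounding the rest on average through the spectral measure. The geometric observations in Lemmas 4.1 and 5.1 are also theirs. The analytic tools are different, and have the following sources.

- The commutator identity is the usual reason that defect measures are invariant [Zw, Chapter 5]. Burq [Bu] combined it with information at infinity to prove resolvent estimates.
- The energy estimate is that of Koch, Tataru and Zworski [KTZ, §3], who used it to bound sup norms and to count eigenvalues in windows of size $h$. We keep track of a symbol in its last step. Related microlocal sup norm bounds appear in [STZ] and [Ga].

## 2. Outline of the proofs

Let $X$ generate the geodesic flow. For $a\in C_c^\infty(S^*M)$, let $N(a)$ be the upper limit of the left-hand side of (1.2) when $A$ quantizes $a$. Then $N$ is a seminorm with three properties.

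1. $N(a)\le C\|a\|_{L^2(S^*M)}$ for $a$ supported in a fixed compact set.
2. $N(Xb)=0$ for every $b\in C_c^\infty(S^*M)$.
3. $N(a)=0$ if $a$ is supported in the outgoing region near infinity.

Property 2 holds because $\langle[\Delta,B]E,E\rangle=0$. Property 3 holds because $E$ is explicit in that region. The functions in 2 and 3 span a space containing $C_c^\infty(S^*M\setminus\Gamma_-)$. Since $\Gamma_-$ is closed and has measure zero, property 1 forces $N=0$.

The analytic work lies in property 1. It reduces to a pointwise bound for functions with spectrum in a window of size $h$. Sobolev embedding misses this bound by a factor $h^{-1/2}$, and the energy estimate removes that factor.

**Structure of the paper.** Section 3 proves the pointwise bound. Section 4 states the assumptions, constructs $\mu_\xi$ and proves the averaged estimate. Theorem 1 follows in Section 5.1. Section 5.2 is needed only for Theorem 2.

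## 3. Semiclassical preliminaries

### 3.1. Notation

Put $P=h^2\Delta$ and $p(m,\nu)=|\nu|_g^2$, so that $X=\frac12H_p$. Unmarked norms are $L^2$ norms. We write $\Psi^0$ for the semiclassical pseudodifferential operators of order zero with compactly supported kernel, and $\Psi^{\rm comp}$ for those with compact wavefront set. Symbols may depend on $h$, with uniform bounds.

Fix $\beta\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. For $a\in C_c^\infty(S^*M)$, let $\operatorname{Op}(a)\in\Psi^{\rm comp}$ be the quantization, in a fixed atlas, of
$$
\tilde a(m,\nu)=\beta(|\nu|)\,a(m,\nu/|\nu|).
$$

We use the basic calculus of [Zw, Chapters 4, 5, 7, 14]: $L^2$ boundedness, the rules for symbols of products and adjoints, and $\sigma(\frac i{2h}[P,B])=X\sigma(B)$. We also need three standard consequences.

First, if $A\in\Psi^0$ and $\sigma(A)$ vanishes on $S^*M$, then division by $p-1$ gives
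$$
A=A_1(P-1)+hA_2,\qquad A_1,A_2\in\Psi^0. \tag{3.1}
$$
Second, for $A\in\Psi^{\rm comp}$ and for $\phi$ real and $b$ in bounded subsets of $C^\infty$,
$$
A(e^{i\phi/h}b)=e^{i\phi/h}\big(\sigma(A)(m,d\phi)\,b+O(h)\big). \tag{3.2}
$$
Third, interior elliptic regularity and Sobolev embedding give, for $A\in\Psi^0$,
$$
\|Au\|_{L^\infty}\le Ch^{-(n+1)/2}\sum_{j=0}^{n+1}\|P^ju\|. \tag{3.3}
$$

### 3.2. A pointwise bound in a spectral window

Let $\Pi$ be the spectral projector of $P$ for the interval $[1+c_0h^2,(1+h)^2+c_0h^2]$. Throughout this subsection, $u$ is a unit vector in the range of $\Pi$. The operator $P-1$ maps this range to itself with norm $O(h)$. Hence (3.1) and (3.3) give
$$
\sigma(A)|_{S^*M}=0\quad\Longrightarrow\quad \|Au\|=O(h),\qquad h^{n/2}\|Au\|_{L^\infty}=O(h^{1/2}). \tag{3.4}
$$

Near any point of $S^*M$, choose coordinates $y=(y_1,y')$, with dual variables $\eta=(\eta_1,\eta')$, such that $\partial_{\eta_1}p\ne0$. The point has a neighbourhood $G=G'\times I$, with $(y,\eta')\in G'$ and $\eta_1\in I$, in which $S^*M$ is a graph $\eta_1=q(y,\eta')$ over $G'$. After shrinking $G$, we may take $q$ real, smooth and compactly supported, with $y$-support in the chart.

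Choose $z\in C_c^\infty(G)$ equal to $1$ on a smaller neighbourhood $G_0$, which we call a *box*. Let $Z\in\Psi^{\rm comp}$ have full symbol $z$ and kernel supported in the chart. For $b\in C_c^\infty(G')$, the operator
$$
F_b=b(y,hD_{y'})Z
$$
lies in $\Psi^{\rm comp}$ and has principal symbol $bz$.

**Lemma 3.1.** *There is a constant $C$, independent of $b$, $u$ and $h$, such that*
$$
h^{n/2}|F_bu(y)|\le C\|b(y,\cdot)\|_{L^2(\mathbb R^n)}.
$$

*Proof.* Put $v=Zu$, $Q=q(y,hD_{y'})$ and $f=(hD_{y_1}-Q)v$. The operator $(hD_{y_1}-Q)Z$ has principal symbol $(\eta_1-q)z$, which vanishes on $S^*M$. So $\|f\|=O(h)$ by (3.4).

Regard $v(y_1)$ and $f(y_1)$ as elements of $L^2(\mathbb R^n)$. On that space $Q-Q^*=O(h)$ uniformly in $y_1$, because $q$ is real. Therefore
$$
\big|\partial_{y_1}\|v(y_1)\|^2\big|=\frac2h\big|\operatorname{Im}\langle Qv(y_1)+f(y_1),v(y_1)\rangle\big|
\le C\|v(y_1)\|^2+\frac2h\|f(y_1)\|\,\|v(y_1)\|.
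$$
The integral of the right-hand side over $y_1$ is $O(1)$, and $v$ has compact support. Hence $\sup_{y_1}\|v(y_1)\|\le C$.

Let $\hat v$ be the unitary semiclassical Fourier transform of $v$ in $y'$. Then
$$
F_bu(y)=(2\pi h)^{-n/2}\int e^{iy'\cdot\eta'/h}\,b(y,\eta')\,\hat v(y_1,\eta')\,d\eta',
$$
and the Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 3.2.** *Let $Y\subset M$ be compact and let $A\in\Psi^0$ have kernel supported in $Y\times Y$. Then*
$$
h^{n/2}|Au(m)|\le C_Y\|\sigma(A)\|_{L^2(S_m^*M)}+C_Ah^{1/2}.
$$

*Proof.* Cover the part of $S^*M$ over $Y$ by finitely many boxes. A partition of unity depending only on $Y$ gives $\sigma(A)|_{S^*M}=\sum a_j$, with $a_j$ supported in the $j$th box. In that box put $b_j(y,\eta')=a_j(y,q(y,\eta'),\eta')$.

The symbol of $A-\sum F_{b_j}$ vanishes on $S^*M$, so (3.4) applies to this operator. Since $\eta'$ is a coordinate on the part of $S_y^*M$ in the box,
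$$
\|b_j(y,\cdot)\|\le C_Y\|\sigma(A)\|_{L^2(S^*_yM)}.
$$
Now apply Lemma 3.1 to each $F_{b_j}$. ∎

## 4. General assumptions

We list the parts of the assumptions of [DG, §4] that we use, with their original labels. Conditions (G5) and (G6) are not needed.

### 4.1. Geometric assumptions

Dots denote derivatives along the flow on $S^*M$.

- **(G1)** $M$ is complete and is the interior of a compact manifold with boundary $\overline M$.
- **(G2)** There are a boundary defining function $x$ and $\varepsilon_0>0$ such that $\ddot x<0$ wherever $x\le\varepsilon_0$ and $\dot x=0$.
- **(G3)** A geodesic starting where $x\le\varepsilon_0$ and $\dot x\le0$ converges to a point $\xi_{+\infty}\in\partial\overline M$. This limit defines a smooth flow-invariant map $\xi_{+\infty}$ on $\Omega:=S^*M\setminus\Gamma_-$.
- **(G4)** On an open set $U_\infty\subset M\times\partial\overline M$ there is a smooth real function $\phi_\xi(m)$ with $|d_m\phi_\xi|_g=1$. The map $\tau(m,\xi)=(m,d_m\phi_\xi)$ is a diffeomorphism between
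$$
\begin{aligned}
U^+_\infty&=\{(m,\xi)\in U_\infty:\ x\le\varepsilon_0,\ \dot x\circ\tau\le0\},\\
V_\infty^+&=\{(m,\nu)\in S^*M:\ x\le\varepsilon_0,\ \dot x\le0,\ (m,\xi_{+\infty}(m,\nu))\in U_\infty\},
\end{aligned}
$$
with inverse $(m,\nu)\mapsto(m,\xi_{+\infty}(m,\nu))$.

### 4.2. Analytic assumptions

- **(A1)** $E_h(\lambda,\xi;m)$ is smooth in all variables and solves (1.1), with $c_0\ge0$.
- **(A2)** For a smooth volume form $d\xi$ and a positive function $f_\Pi$ tending to $1$ at infinity, $\Pi$ has kernel
$$
(2\pi h)^{-n-1}\int_1^{1+h}\lambda^nf_\Pi(\lambda/h)\int_{\partial\overline M}E(m)\overline{E(m')}\,d\xi\,d\lambda .
$$
- **(A3), (A4)** $E=\chi_0E^0+E^1$. Here $\chi_0(m;\xi)$ is smooth and supported in $U_\infty$, and $E^0=e^{i\lambda\phi_\xi/h}b^0(\lambda,\xi,m;h)$ with $b^0$ smooth up to $h=0$.
- **(A5), (A6)** The family $E^1/(1+\|E\|_{L^2(x\ge\varepsilon_0)})$ is $h$-tempered. Every point of its wavefront set has the form $(m,\lambda\nu)$ with $(m,\nu)\in S^*M$, where either $(m,\nu)\in\Gamma_-$ or the forward orbit of $(m,\nu)$ meets
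$$
W_\xi=\{\tau(m',\xi):\ m'\in\operatorname{supp}d\chi_0(\cdot\,;\xi)\}.
$$
The corresponding estimates are uniform in $\xi$ and locally uniform in $\lambda$.
- **(A7)** There is $\varepsilon_1\in(0,\varepsilon_0)$ such that, if $x\le\varepsilon_1$ and $\dot x\le0$ at $(m,\nu)\in S^*M$, then $(m,\xi_{+\infty}(m,\nu))\in U_\infty$ and $\chi_0=1$ near this point.
- **(A8)** On $U^+_\infty$ we have $\tau^*\mu_L=|b^0(1,\xi,m;0)|^2\,dm\,d\xi$, where $dm$ is Riemannian volume.

### 4.3. Limiting measures

The *outgoing region* is the open set
$$
\Omega_{\rm out}=\{x<\varepsilon_1,\ \dot x<0\}\subset S^*M .
$$
By (A7), it is contained in $V^+_\infty$.

**Lemma 4.1.** *The open sets $g^{-t}\Omega_{\rm out}$ increase with $t$, and their union is $\Omega$. If $\mu_L(K)=0$, then $\mu_L(\Gamma_-)=0$.*

*Proof.* By (G2), along any geodesic,
$$
x(0)\le\varepsilon_0,\ \ \dot x(0)\le0\quad\Longrightarrow\quad\dot x(t)<0\ \text{ for all }t>0. \tag{4.1}
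$$
Indeed, this holds for small $t$, and at a first positive zero of $\dot x$ we would have $\ddot x\ge0$. So $\Omega_{\rm out}$ is forward invariant, and it lies in $\Omega$ by (G3). Conversely, $\inf x=0$ on an unbounded forward orbit, so such an orbit enters $\Omega_{\rm out}$.

Next, $\Gamma_-$ is the union of the compact sets $\Gamma^j=\{w: x(g^tw)\ge1/j\text{ for all }t\ge0\}$. The sets $g^t\Gamma^j$ all have the same finite measure, and they decrease to a subset of $K$ as $t\to+\infty$. Thus $\mu_L(\Gamma^j)\le\mu_L(K)$. ∎

In the coordinates $\tau^{-1}$ on $\Omega_{\rm out}$, the map $\xi_{+\infty}$ is the projection $(m,\xi)\mapsto\xi$. By invariance and Lemma 4.1, it is a submersion on all of $\Omega$. We define $\mu_\xi$ as the smooth density on the fibre $\xi_{+\infty}^{-1}(\xi)$ obtained by dividing $\mu_L$ by $d\xi$. We regard it as a Borel measure on $S^*M$ and write $\mu_\xi(a)=\int a\,d\mu_\xi$.

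Fubini's theorem gives
$$
\int\mu_\xi(a)\,d\xi=\int_\Omega a\,d\mu_L\qquad\text{for Borel }a\ge0. \tag{4.2}
$$
Applying this to a compact exhaustion of $S^*M$ shows that $\mu_\xi$ is Radon for almost every $\xi$. The last sentence of Theorem 1 follows from the definition, (4.2) and Lemma 4.1.

The flow preserves $\mu_L$ and $\xi_{+\infty}$, so it preserves $\mu_\xi$. Hence, for almost every $\xi$,
$$
\mu_\xi(Xb)=0\qquad\text{for all }b\in C_c^\infty(S^*M). \tag{4.3}
$$
By (A8),
$$
\mu_\xi(a)=\int a(\tau(m,\xi))\,|b^0(1,\xi,m;0)|^2\,dm\qquad\text{for }a\in C_c^\infty(\Omega_{\rm out}). \tag{4.4}
$$
These are the measures of [DG, §4.3]: by (A8) and invariance, the limit used to define them there is $\lim_{t\to+\infty}\mu_\xi|_{g^{-t}V_\infty^+}$.

### 4.4. Averaged estimates

**Lemma 4.2.** *Let $A\in\Psi^0$ and fix a small $h$. Suppose that $\omega$ is continuous and that $h^{n/2}|Au|\le\omega$ for every unit vector $u$ in the range of $\Pi$. Then $\mathbb E|AE(m)|^2\le C\omega(m)^2$, with $C$ independent of $A$ and $h$.*

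*Proof.* For $\psi\in C_c^\infty(M)$, assumption (A2) gives $\mathbb E|\langle E,\psi\rangle|^2\le Ch^n\|\Pi\psi\|^2$. Replacing $\psi$ by $A^*\psi$, we obtain
$$
\mathbb E|\langle AE,\psi\rangle|^2\le Ch^n\sup_u|\langle Au,\psi\rangle|^2\le C\Big(\int\omega|\psi|\Big)^2 .
$$
Let $\psi\ge0$ have integral $1$ and concentrate at $m$. ∎

Define the discrepancy
$$
\mathcal D(A)=\langle AE,E\rangle-\mu_\xi(\sigma(A)),\qquad \mathcal D(a)=\mathcal D(\operatorname{Op}(a)).
$$

**Proposition 4.3.** *Let $Y\subset M$ be compact and let $A\in\Psi^0$ have kernel supported in $Y\times Y$. Then*
$$
\mathbb E\|E\|^2_{L^2(Y)}\le C_Y, \tag{4.5}
$$
$$
\mathbb E|\mathcal D(A)|\le C_Y\|\sigma(A)\|_{L^2(S^*M)}+C_Ah^{1/2}. \tag{4.6}
$$

*Proof.* Combine Lemmas 3.2 and 4.2 and integrate over $m\in Y$. This gives
$$
\mathbb E\|AE\|^2\le C_Y\|\sigma(A)\|^2_{L^2(S^*M)}+C_Ah .
$$
Taking a cutoff function for $A$, on a larger compact set, gives (4.5). The Cauchy–Schwarz inequality then bounds $\mathbb E|\langle AE,E\rangle|$ by the right-hand side of (4.6). Finally, $\mathbb E|\mu_\xi(\sigma(A))|\le\|\sigma(A)\|_{L^1(S^*M)}$ by (4.2). ∎

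## 5. Proofs

### 5.1. Proof of Theorem 1

We first evaluate observables in the outgoing region.

**Lemma 5.1.** *If $a\in C_c^\infty(\Omega_{\rm out})$, then $\mathbb E|\mathcal D(a)|=O(h)$.*

*Proof.* Suppose that $\tau(m,\xi)\in\Omega_{\rm out}$. Then $\xi=\xi_{+\infty}(\tau(m,\xi))$ by (G4), so $\chi_0=1$ near $(m,\xi)$ by (A7). In particular, $W_\xi$ does not meet $\Omega_{\rm out}$.

Put $A=\operatorname{Op}(a)$. Orbits starting in $\Omega_{\rm out}$ stay there and escape, so (A5) and (A6) give
$$
\|AE^1\|+\|A^*E^1\|=O(h^\infty)\big(1+\|E\|_{L^2(x\ge\varepsilon_0)}\big).
$$
By (4.5), the last two terms in
$$
\langle AE,E\rangle=\langle A\chi_0E^0,\chi_0E^0\rangle+\langle AE^1,E\rangle+\langle\chi_0E^0,A^*E^1\rangle \tag{5.1}
$$
have mean absolute value $O(h^\infty)$. By (3.2), and since $\lambda=1+O(h)$, the first term is
$$
\int a(\tau(m,\xi))\,|\chi_0\,b^0(1,\xi,m;0)|^2\,dm+O(h).
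$$
Here $\chi_0=1$ wherever $a\circ\tau\neq0$, so the integral is $\mu_\xi(a)$ by (4.4). ∎

Now put $N(a)=\limsup_{h\to0}\mathbb E|\mathcal D(a)|$ for $a\in C_c^\infty(S^*M)$. Properties 1 and 3 of Section 2 are (4.6) and Lemma 5.1.

For property 2, let $A=\frac i{2h}[P,\operatorname{Op}(b)]$. Since $\operatorname{Op}(b)$ is compactly supported and $E$ solves (1.1), integration by parts gives $\langle AE,E\rangle=0$. The symbol of $A$ on $S^*M$ is $Xb$, so $\mathcal D(A)=0$ by (4.3). Applying (4.6) to $A-\operatorname{Op}(Xb)$ gives $N(Xb)=0$.

Let $a\in C_c^\infty(\Omega)$. By Lemma 4.1 and compactness, $g^t(\operatorname{supp}a)\subset\Omega_{\rm out}$ for some $t$. The identity
$$
a=a\circ g^{-t}+X\int_0^ta\circ g^{-s}\,ds \tag{5.2}
$$
and properties 2 and 3 show that $N(a)=0$.

For arbitrary $a\in C_c^\infty(S^*M)$, choose $\theta_j\in C_c^\infty(\Omega;[0,1])$ tending to $1$ pointwise on $\Omega$. Then $N(\theta_ja)=0$, so
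$$
N(a)\le C\|(1-\theta_j)a\|_{L^2(S^*M)}\longrightarrow C\|a\|_{L^2(\Gamma_-)}=0 .
$$

Finally, let $A\in\Psi^0$, with a symbol that may depend on $h$. By the Arzelà–Ascoli theorem, every sequence $h\to0$ has a subsequence along which $\sigma(A)|_{S^*M}$ converges uniformly to some $a\in C_c^\infty(S^*M)$. Along it, $N(a)=0$ and (4.6) for $A-\operatorname{Op}(a)$ give $\mathbb E|\mathcal D(A)|\to0$. This proves Theorem 1. ∎

### 5.2. Proof of Theorem 2

We use a truncated form of (5.2) for times up to $T=|\log h|/(2\Lambda_0)$. Fix $\Lambda>0$ and $\rho$ with
$$
\Lambda_{\max}<\Lambda<\Lambda_0,\qquad \Lambda/(2\Lambda_0)<\rho<1/2 .
$$
All estimates below are uniform in $t\in[0,T]$. Note that $r(h,2\Lambda_0)\ge h\mu_L(\mathcal T(0))\ge ch$.

For $h^\rho\le\delta\le1$, call a function with support in a fixed compact set *$\delta$-regular* if its derivatives of each order $k$ are $O(\delta^{-k})$. Let $V^+$ denote the $h^\rho$-neighbourhood of $V\subset S^*M$.

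**The decomposition.** Let $a=\sigma(A)|_{S^*M}$. By (3.1), (1.1) and (4.5), we have $\mathbb E|\mathcal D(A)-\mathcal D(a)|=O(h)$. It therefore suffices to estimate $\mathcal D(a)$.

Choose $\varepsilon>0$ with $2\varepsilon<\varepsilon_1$ and $\operatorname{supp}a\subset\{x\ge2\varepsilon\}$. Take $\varphi\in C_c^\infty(\{x>\varepsilon/2\})$ equal to $1$ on $\{x\ge\varepsilon\}$, and put
$$
a_t=\varphi\,(a\circ g^{-t}),\qquad e_t=(X\varphi)(a\circ g^{-t}).
$$
Both are supported in $V_t=\operatorname{supp}\varphi\cap g^t(\operatorname{supp}a)$. Since $(\partial_t+X)a_t=e_t$,
$$
a=a_T+\int_0^T(Xa_t-e_t)\,dt. \tag{5.3}
$$
Let $\mathcal T'(t)$ be the set of points whose orbit stays over $Y=\{x\ge\varepsilon/4\}$ during $[0,t]$.

**Lemma 5.2.** *For small $h$:*

1. *$he^{2\Lambda_0t}\mu_L(\mathcal T'(t))\le Cr(h,2\Lambda_0)$;*
2. *$a_t$, $Xa_t$ and $e_t$ are $e^{-\Lambda t}$-regular, and $V_t^+\subset g^t\mathcal T'(t)$;*
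3. *the supports of all $e_t$ lie in one compact subset of $\Omega_{\rm out}$.*

*Proof.* (1) The points whose orbit stays over $Y$ during $[-t_1,t_1]$ form compact sets, which decrease to a subset of $K$ as $t_1\to\infty$. Fix $t_1$ for which this set lies over $K_0$. Then
$$
g^{t_1}\mathcal T'(t)\subset\mathcal T(t-2t_1)\qquad\text{for }t\ge2t_1 .
$$
Take $\theta=(t-2t_1)/T$ in the definition of $r$. For $t\le2t_1$, use $r\ge ch$.

(2) We first bound the derivatives of the flow, a standard step (compare [BR] and [DG, Appendix C]). The inclusion above and $\Lambda>\Lambda_{\max}$ give $t_0>0$ with $\|dg^{-t_0}\|\le e^{\Lambda t_0}$ on $g^{t_0}\mathcal T'(t_0)$.

Fix $w\in g^t\mathcal T'(t)$. For $jt_0\le t$, let $d_{j,k}$ be the norm of the $k$th derivative of $g^{-jt_0}$ at $w$, in normal coordinates for a fixed metric on $S^*M$. Then $d_{j,1}\le e^{\Lambda jt_0}$. For $k\ge2$, the chain rule gives
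$$
d_{j+1,k}\le e^{\Lambda t_0}d_{j,k}+C_k\sum_{\substack{l\ge2,\ k_i\ge1\\k_1+\dots+k_l=k}}d_{j,k_1}\cdots d_{j,k_l}.
$$
By induction on $k$ the sum is $O(e^{k\Lambda jt_0})$. Summing a geometric series gives $d_{j,k}=O(e^{k\Lambda jt_0})$.

By (G2), a geodesic segment with endpoints in $Y$ stays in $Y$. So if $\chi_1,\chi_2$ are smooth and supported over $Y$, then $\chi_1(\chi_2\circ g^{-t})$ is supported in $g^t\mathcal T'(t)$ and is $e^{-\Lambda t}$-regular. This covers $a_t$, $e_t$ and $Xa_t=e_t+\varphi\,((Xa)\circ g^{-t})$.

Now take $\chi_1=\chi_2=1$ on $\{x\ge\varepsilon/2\}$. The resulting function equals $1$ on $V_t$ and has Lipschitz constant $O(e^{\Lambda t})=o(h^{-\rho})$. So it does not vanish on $V_t^+$.

(3) Apply (4.1) with time reversed. The map $g^{-1}$ carries the compact set $\{\varepsilon/2\le x\le\varepsilon,\ \dot x\ge0\}$ into the open, backward invariant set $\{x<2\varepsilon,\ \dot x>0\}$, and $x<2\varepsilon$ along the way. The same is then true of a neighbourhood of this compact set, so every $e_t$ vanishes on that neighbourhood. Since $\operatorname{supp}e_t\subset\{\varepsilon/2\le x\le\varepsilon\}$, the claim follows. ∎

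**Estimates for $\delta$-regular symbols.** Let $\Psi_\rho^{\rm comp}$ be the class of operators with $h^\rho$-regular symbols. Products, adjoints, changes of coordinates and (3.2) have their usual full expansions in this class [Zw, Chapters 4 and 9]. The $k$th term is $h^k$ times a local expression with at most $2k$ derivatives, and the remainder after $k$ terms is $O(h^{k(1-2\rho)})$.

Say that an operator is *carried by* $V\subset S^*M$ if its full symbol is $O(h^\infty)$, with all derivatives, outside the cone over $V$.

**Lemma 5.3.** *If $R$ is bounded in $\Psi_\rho^{\rm comp}$ and carried by $V$, then*
$$
\mathbb E|\langle RE,E\rangle|\le C\mu_L(V^+)+O(h^\infty).
$$

*Proof.* Call $S\in\Psi_\rho^{\rm comp}$ *off shell* if its full symbol is $O(h^\infty)$ on $\{|p-1|\le ch^\rho\}$ for some $c>0$. Dividing by $p-1$ gives
$$
S=h^{-\rho}S_1(P-1)+h^{1-2\rho}S_2+O(h^\infty),
$$
with $S_1,S_2$ off shell. Since $(P-1)E$ is an $O(h)$ multiple of $E$, each such step gains $h^{1-2\rho}$. Iteration and (4.5) give $\mathbb E\|SE\|^2=O(h^\infty)$.

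By a fixed microlocal partition of unity, we may therefore assume that the wavefront set of $R$ lies in a box $G_0$. Project $V\cap G_0$ to the variables $(y,\eta')$. Choose an $h^\rho$-regular $b$, with $0\le b\le1$, equal to $1$ within distance $ch^\rho$ of this projection and to $0$ beyond distance $2ch^\rho$.

For small $c$ we have $\|b\|^2\le C\mu_L(V^+)$. Lemmas 3.1 and 4.2, whose constants do not depend on $b$, give
$$
\mathbb E\|F_bE\|^2\le C\mu_L(V^+).
$$
Both $R(1-F_b)$ and $R^*(1-F_b)$ are off shell. The claim now follows from
$$
\langle RE,E\rangle=\langle RF_bE,F_bE\rangle+\langle R(1-F_b)E,E\rangle+\langle F_bE,R^*(1-F_b)E\rangle. \qquad ∎
$$

**Lemma 5.4.** *Let $b\in C_c^\infty(S^*M)$ be $\delta$-regular and supported in $V$. Up to $O(h^\infty)$ errors:*

1. *$\mathbb E|\mathcal D(b)|\le C\mu_L(V^+)$;*
2. *if $Xb$ is also $\delta$-regular, then $\mathbb E|\mathcal D(Xb)|\le Ch\delta^{-2}\mu_L(V^+)$;*
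3. *if $b$ is supported in a fixed compact subset of $\Omega_{\rm out}$, then $\mathbb E|\mathcal D(b)|\le Ch\delta^{-2}\mu_L(V^+)$.*

*Proof.* (1) This follows from Lemma 5.3 and (4.2).

(2) Let $B$ quantize $\tilde b/|\nu|$. It is a finite sum of operators $B_j$ with symbols $\chi_j\tilde b/|\nu|$ in charts, where the $\chi_j$ form a partition of unity. In the $j$th chart, $\frac i{2h}[P,B_j]$ has full symbol $X(\chi_j\tilde b/|\nu|)+O(h\delta^{-2})$. These leading terms are $\delta$-regular by hypothesis, and their sum is $\widetilde{Xb}$. Hence
$$
\tfrac i{2h}[P,B]=\operatorname{Op}(Xb)+h\delta^{-2}R,
$$
with $R$ bounded in $\Psi_\rho^{\rm comp}$ and carried by $V$. The commutator has zero matrix element, and $\mu_\xi(Xb)=0$. Apply Lemma 5.3 to $R$.

(3) We can insert beside $\operatorname{Op}(b)$ a fixed microlocal cutoff to the cone over $\Omega_{\rm out}$, at the cost of $O(h^\infty)$. So the last two terms of (5.1) are negligible, as in Lemma 5.1. By the full expansion of (3.2), the first term differs from $\mu_\xi(b)$ by at most
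$$
Ch\delta^{-2}\operatorname{vol}\{m:\tau(m,\xi)\in\operatorname{supp}b\}+O(h^\infty).
$$
Since $\tau$ is a diffeomorphism onto $\Omega_{\rm out}$ there, the integral of this volume over $\xi$ is at most $C\mu_L(\operatorname{supp}b)$. ∎

**End of the proof.** Apply $\mathcal D$ to (5.3). Estimate the terms $a_T$, $Xa_t$ and $e_t$ by the three parts of Lemma 5.4, with $\delta=e^{-\Lambda t}$. By Lemma 5.2 and the identity $he^{2\Lambda_0T}=1$,
$$
\begin{aligned}
\mathbb E|\mathcal D(a)|&\le C\mu_L(\mathcal T'(T))+C\int_0^The^{2\Lambda t}\mu_L(\mathcal T'(t))\,dt+O(h^\infty)\\
&\le Cr(h,2\Lambda_0)\Big(1+\int_0^\infty e^{-2(\Lambda_0-\Lambda)t}\,dt\Big).
\end{aligned}
$$
This proves Theorem 2. ∎
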